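\documentclass[reqno,10pt]{article}

\usepackage{a4wide}
\usepackage{mathtools,amsmath,amsthm,amssymb,bbm}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{{\rm div}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Elementary proofs of the theorems of Pasqualetto and Rajala\\
on isoperimetric sets and the deformation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
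\maketitle

\begin{abstract}
Pasqualetto and Rajala proved that an isoperimetric set in a length PI space can have no representative
with an interior point, and that an upper Laplacian bound for squared distance functions yields a
deformation property which excludes this behaviour. We give short proofs of both theorems.
The first uses only the divergence theorem and Fubini's theorem, applied to Lipschitz functions,
and it shows that the minimiser is unique and stable. The second uses one pointwise inequality,
and it needs neither the PI assumption nor the finiteness of the volume. We also derive the Laplacian bound
directly from the measure contraction property. Hence all ${\sf MCP}(K,N)$ spaces, branching or not,
have the deformation property.
\end{abstract}

\section{Introduction}
\subsection{General overview}
A \emph{PI space} is a metric measure space that is uniformly locally doubling and satisfies a weak local
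$(1,1)$-Poincar\'e inequality. Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV} showed that
isoperimetric sets in a length PI space have open representatives, provided the space has the
\emph{deformation property}. This property bounds the perimeter created by adding or removing a ball.
For ${\sf RCD}(K,N)$ spaces it had been established in \cite{APP}. They asked whether openness holds without it,
and they suggested Laplacian comparison as a way to verify it in further spaces \cite[Remark 3.4]{APPV}.

Pasqualetto and Rajala \cite{PR} settled both points. They built a counterexample to openness, and they
deduced the deformation property from a Laplacian bound. This note gives simpler proofs of their two main
theorems and of the application to ${\sf MCP}(K,N)$ spaces. No result of \cite{PR} is used.
The common feature of our proofs is that the estimates are made on the Lipschitz functions that define the perimeter,
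so that no structure theory for sets of finite perimeter is needed.

\subsection{Statement of results}
The terminology is recalled in Section \ref{s:prelim}. We begin with \cite[Theorem 1.1]{PR}.

\begin{theorem}\label{thm:1}
Some length PI space $(\X,\sfd,\mm)$ contains an isoperimetric set none of whose $\mm$-a.e.\ representatives
has an interior point.
\end{theorem}

The example is that of \cite{PR}, with different numerical constants: a flat torus whose density is a small constant $c$
on a dense union $U$ of discs and is $1$ on $V=\X\setminus U$. The difficulty is to prove that $U$, and hence $V$,
is isoperimetric. In \cite{PR} this is done by rearranging the mass among the discs,
decomposing a competitor into indecomposable components, and estimating the radial projections of
each component in several cases.

We replace these steps by two estimates. Suppose that a competitor moves mass $v$ from $U$ to $V$.
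A vector field shows that it saves at most a multiple of $\sqrt{cv}$ in perimeter. Slicing by horizontal and
vertical lines shows that it pays at least a multiple of $\sqrt v$ inside $V$. For small $c$ the cost exceeds the saving.
The vector field is a standard calibration. The slicing is a variant of the argument of Loomis and Whitney \cite{LW}.
The idea of discarding the lines that meet small holes comes from the work of Eriksson-Bique and Gong \cite{EG}
on Poincar\'e inequalities for carpets, which extends \cite{MTW}.
\medskip

The second result concerns the function $\sfd_x\coloneqq\sfd(x,\cdot)$.

\begin{theorem}\label{thm:2}
Let $(\X,\sfd,\mm)$ be a proper length metric measure space. Suppose that $x\in\X$ and $R,C>0$ satisfy
$\Delta\sfd_x^2\leq C\mm$ on $B(x,R)$. Let $\Omega\supseteq B(x,R)$ be open and let $E$ be a Borel set with
$\Per(E;\Omega)<+\infty$. Then
\begin{align}
\label{eq:def1}
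\Per(B(x,r);E)&\leq C\frac{\mm(E\cap B(x,r))}{2r}+\Per(E;B(x,r))&&\text{for a.e.\ }r\in(0,R),\\
\label{eq:def2}
\Per(E\setminus B(x,r);\Omega)&\leq C\frac{\mm(E\cap B(x,r))}{2r}+\Per(E;\Omega)&&\text{for every }r\in(0,R).
\end{align}
\end{theorem}

The case $\Omega=\X$ contains \cite[Theorem 1.2]{PR}, where it is also assumed that $\mm(E)<+\infty$ and,
for \eqref{eq:def2}, that the space is PI. As in \cite{PR}, we test the Laplacian bound with an approximation of $\1_E$
times a radial cut-off. We choose the cut-off so that the resulting inequality cancels the error term in the
Leibniz rule for slopes. Then \eqref{eq:def2} follows for every radius by a single passage to the limit.
This avoids the calculus rules for ${\rm D}^+$, the weak compactness of measures, the selection of good radii
and the formula for the perimeter of an intersection in a PI space.
\medskip

The last statement contains \cite[Theorem 1.3]{PR}. We write $K^-\coloneqq\max\{-K,0\}$.

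\begin{theorem}\label{thm:3}
Let $(\X,\sfd,\mm)$ be an ${\sf MCP}(K,N)$ space, with $K\in\R$ and $N\in(1,\infty)$. Then \eqref{eq:def1} and
\eqref{eq:def2} hold for all $x\in\X$ and $R>0$, with
\[
C=2N+2R\sqrt{(N-1)K^-}.
\]
In particular, the space has the deformation property. If it is also essentially non-branching, then every isoperimetric
set has the properties {\rm i)--vi)} listed in Theorem \ref{thm:APPV} below. Thus it has an open representative, which is bounded
if $\inf_{x\in\X}\mm(B(x,1))>0$.
\end{theorem}

In \cite{PR} the Laplacian bound is taken from Cavalletti and Mondino \cite{CM}, who obtain it from a representation
formula on essentially non-branching spaces. We obtain it by differentiating the measure contraction inequality.
This method was used by Kuwae and Shioya \cite[Theorem 4.1]{KS} on Alexandrov spaces, and by Gigli
\cite[Remark 5.16]{Gig} on infinitesimally strictly convex spaces. For the one-sided bound needed here it works with no extra hypothesis.
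The passage from the deformation property to i)--vi) is the regularity theory of \cite{APPV}.
We quote it, as \cite{PR} does, and claim no new proof of it.

\section{Preliminaries}\label{s:prelim}
\subsection{Lipschitz functions and upper Laplacian bounds}
Throughout, $(\X,\sfd)$ is a proper length space, hence geodesic, and $\mm$ is a Borel measure that is finite on bounded sets.
Balls $B(x,r)$ are open. The \textbf{slope} of a locally Lipschitz function $f$ is
\[
\lip(f)(y)\coloneqq\limsup_{z\to y}\frac{|f(z)-f(y)|}{\sfd(y,z)},
\]
with value $0$ at isolated points. It satisfies $\lip(fg)\leq|f|\,\lip(g)+|g|\,\lip(f)$. Following a geodesic from $y$ to $x$,
one sees that $\lip(\sfd_x^2)(y)=2\sfd_x(y)$. For locally Lipschitz $f$ and $g$, set
\[
{\rm D}^+f(\nabla g)\coloneqq\inf_{\varepsilon>0}\frac{\lip(g+\varepsilon f)^2-\lip(g)^2}{2\varepsilon}.
\]
By convexity in $\varepsilon$, the infimum is the limit as $\varepsilon\searrow0$. So this function is Borel, and its
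absolute value is at most $\lip(f)\,\lip(g)$.

\begin{definition}[\cite{PR}]\label{def:Lap}
We write $\Delta\sfd_x^2\leq C\mm$ on $B(x,R)$ if
\[
-\int_{B(x,R)}{\rm D}^+f(\nabla\sfd_x^2)\,\d\mm\leq C\int_{B(x,R)}f\,\d\mm
\]
for all Lipschitz functions $f\geq0$ with compact support in $B(x,R)$.
\end{definition}

\subsection{Sets of finite perimeter}
Following \cite{Mir}, the total variation of $f\in L^1_{loc}(\mm)$ on an open set $\Omega$ is
\[
|{\bf D}f|(\Omega)\coloneqq\inf\bigg\{\liminf_{k\to\infty}\int_\Omega\lip(u_k)\,\d\mm\;\bigg|\;
u_k\in\LIP_{loc}(\Omega),\ u_k\to f\text{ in }L^1_{loc}(\mm|_\Omega)\bigg\}.
\]
It extends to a Borel measure. The \textbf{perimeter} of a Borel set $E$ is $\Per(E;\cdot)\coloneqq|{\bf D}\1_E|$,
and $\Per(E)\coloneqq\Per(E;\X)$. A set and its complement have the same perimeter measure.
If $\Per(E;\Omega)<+\infty$, a diagonal argument and a truncation give $u_k\in\LIP_{loc}(\Omega)$ with
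\[
0\leq u_k\leq1,\qquad u_k\to\1_E\text{ in }L^1_{loc}(\mm|_\Omega),\qquad\int_\Omega\lip(u_k)\,\d\mm\to\Per(E;\Omega).
\]
We call $(u_k)$ an \textbf{optimal sequence} for $E$ in $\Omega$. As it is uniformly bounded, it converges in $L^1$ on
every bounded Borel subset of $\Omega$.

The coarea formula \cite[Proposition 4.2]{Mir} states that $|{\bf D}f|=\int_\R\Per(\{f<t\};\cdot)\,\d t$ whenever
$|{\bf D}f|$ is finite. Apply it to $f=\min\{\sfd_x,R\}$. Since $|{\bf D}f|\leq\mm$ and $\Per(B(x,t);\cdot)$ is
concentrated on $\{\sfd_x=t\}$, we get
\begin{equation}\label{eq:coarea}
\int_0^R\psi(t)\,\Per(B(x,t);E)\,\d t\leq\int_E\psi(\sfd_x)\,\d\mm
\end{equation}
for every Borel set $E$ and every non-negative $\psi\in C_c((0,R))$.

A set $E$ of finite perimeter with $0<\mm(E)<+\infty$ is \textbf{isoperimetric} if $\Per(E)\leq\Per(F)$ whenever
$\mm(F)=\mm(E)$. The sets of points where $E$ has density $1$ and $0$ are denoted by $E^{(1)}$ and $E^{(0)}$,
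and $\partial^eE\coloneqq\X\setminus(E^{(1)}\cup E^{(0)})$.

\subsection{The deformation and measure contraction properties}
This subsection is needed only for Theorem \ref{thm:3}. The space has the \textbf{deformation property}
\cite[Definition 3.3]{APPV} if, for every set $E$ of locally finite perimeter and every $z\in\X$, there are $R\in(0,1]$
and $C\geq0$ such that both $F=E$ and $F=\X\setminus E$ satisfy
\[
\Per(F\setminus B(x,r);B(z,2R))\leq C\frac{\mm(F\cap B(x,r))}{r}+\Per(F;B(z,2R))
\quad\text{for all }x\in B(z,R),\ r\in(0,R).
\]

\begin{theorem}[{\cite[Theorems 1.1, 1.2, 3.9 and Remark 3.10]{APPV}}]\label{thm:APPV}
Let $E$ be an isoperimetric set in a length PI space with the deformation property.
\begin{itemize}
\item[\rm i)] The sets $E^{(1)}$ and $E^{(0)}$ are open.
\item[\rm ii)] $\partial^eE=\partial E^{(1)}$.
\item[\rm iii)] For each bounded set $A$ there are $\bar r>0$ and $b>1$ such that, for $x\in A\cap\partial^eE$ and $0<r<\bar r$,
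\[
\frac1b\leq\frac{\mm(E\cap B(x,r))}{\mm(B(x,r))}\leq1-\frac1b,\qquad
\frac1b\leq\frac{r\,\Per(E;B(x,r))}{\mm(B(x,r))}\leq b.
\]
\item[\rm iv)] For each compact set $A$ there are $\Lambda,r_0>0$ such that
$\Per(E;B(x,r))\leq\Per(F;B(x,r))+\Lambda\,\mm(E\Delta F)$ for all $x\in A$, $0<r<r_0$ and all $F$ of finite perimeter with
$E\Delta F\subseteq B(x,r)$.
\item[\rm v)] For each compact set $A$ there are $\Lambda',r_1>0$ such that
$\Per(E;B(x,r))\leq\Lambda'\,\Per(F;B(x,r))$ for all $x\in A$, $0<r<r_1$ and all $F$ of finite perimeter with
$E\Delta F\subseteq B(x,r)$.
\item[\rm vi)] If $\inf_{x\in\X}\mm(B(x,1))>0$, then $E^{(1)}$ is bounded.
\end{itemize}
\end{theorem}

We use Ohta's definition of ${\sf MCP}(K,N)$ \cite{Oht}, with $\mm$ of full support. On essentially non-branching spaces it
agrees with Sturm's; see \cite[Section 2.1]{CM}. By \cite[Section 2]{Oht}, such spaces are proper, geodesic and uniformly locally doubling,
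and they satisfy ${\sf MCP}(-K^-,N)$. Put $\kappa\coloneqq\sqrt{K^-/(N-1)}$ and
\[
\sigma_t(\ell)\coloneqq t\bigg(\frac{\sinh(t\kappa\ell)}{\sinh(\kappa\ell)}\bigg)^{N-1},
\qquad\text{with }\sigma_t(\ell)\coloneqq t^N\text{ if }\kappa\ell=0.
\]
Applied to a ball $B(x,R)$, the condition ${\sf MCP}(-K^-,N)$ provides a finite measure $\boldsymbol\pi$ on constant speed
geodesics $\gamma\colon[0,1]\to\X$ with $\gamma_0=x$ such that, writing ${\rm e}_t(\gamma)\coloneqq\gamma_t$,
\begin{equation}\label{eq:MCP}
({\rm e}_1)_\#\boldsymbol\pi=\mm|_{B(x,R)},\qquad
({\rm e}_t)_\#\big(\sigma_t(\sfd_x(\gamma_1))\,\boldsymbol\pi\big)\leq\mm\quad\text{for all }t\in[0,1].
\end{equation}
Essentially non-branching ${\sf MCP}(K,N)$ spaces are PI spaces, by \cite{vR}; see \cite[Remark 2.6]{CM}.

\section{Proof of Theorem \ref{thm:1}}
Let $\T\coloneqq\R^2/\mathbb Z^2$ carry its flat distance $\sfd$. We write $|A|$ for the area of a set, and integrals
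with no measure indicated are taken with respect to area. Put $r_i\coloneqq10^{-i}$ and choose discs
$B_i\coloneqq B(x_i,r_i)$ as in \cite{PR}: the point $x_1$ is arbitrary, and $x_{n+1}$ is a point farthest from
$U_n\coloneqq B_1\cup\dots\cup B_n$. Set
\[
U\coloneqq\bigcup_{i\geq1}B_i,\qquad V\coloneqq\T\setminus U,\qquad L\coloneqq\sum_{i\geq1}2\pi r_i=\frac{2\pi}9.
\]
The discs $B(x_i,2r_i)$ have total area $4\pi/99<1$, so they do not cover $\T$. Hence
$\dist(x_{n+1},U_n)\geq r_n=10\,r_{n+1}$, and therefore
\begin{equation}\label{eq:sep}
\dist(B_i,B_j)\geq9r_n\quad\text{whenever }i<j\leq n.
\end{equation}
Moreover, $U$ is dense. Indeed, if some point were at distance $\varepsilon>0$ from $U$, then the points $x_i$ would be
$\varepsilon$-separated, which is impossible in a compact space. Finally, define
\[
\mm\coloneqq(c\1_U+\1_V)\mathcal H^2,\qquad c\coloneqq10^{-6}.
\]
The next statement implies Theorem \ref{thm:1}, and it includes the additional properties obtained in \cite[Theorem 3.1]{PR}.

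\begin{theorem}\label{thm:ex}
The space $(\T,\sfd,\mm)$ is compact, geodesic, Ahlfors $2$-regular, infinitesimally Hilbertian and PI.
Every set $E$ of finite perimeter with $\mm(E)=\mm(U)$ satisfies
\begin{equation}\label{eq:stab}
\Per(E)\geq\Per(U)+\frac1{30}\sqrt{\mm(E\setminus U)}.
\end{equation}
Consequently $V$ is, up to null sets, the only isoperimetric set of its volume. No representative of $V$ has an interior point.
\end{theorem}

The weight plays no role in the two lemmas below. In both, $E\subseteq\T$ is a Borel set and $(u_k)$ is a sequence of Lipschitz
functions converging to $\1_E$ in $L^1$.

\begin{lemma}\label{lem:cal}
We have $\displaystyle\liminf_{k\to\infty}\int_\T|\nabla u_k|\geq L-12\sqrt{|E\Delta U|}$.
\end{lemma}
\begin{proof}
Put $w\coloneqq|E\Delta U|$ and fix $n\geq1$. By \eqref{eq:sep}, the annuli $\{|\sfd_{x_i}-r_i|<r_n\}$, $i\leq n$,
are disjoint. Define a Lipschitz vector field $\xi$ by
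\[
\xi\coloneqq a_i(\sfd_{x_i})\nabla\sfd_{x_i}\ \text{ on the $i$-th annulus},\qquad a_i(t)\coloneqq1-\frac{|t-r_i|}{r_n},
\]
and by $\xi\coloneqq0$ elsewhere. Then $|\xi|\leq1$, and $\xi$ is the outer unit normal on $\partial U_n$.
The divergence of $\xi$ at radius $t$ is $a_i'(t)+a_i(t)/t$. Since $0\leq a_i(t)\leq t/r_n$ on the annulus, we have
$|\div\,\xi|\leq2/r_n$ a.e. Integration by parts gives $\int|\nabla u_k|\geq\int u_k\,\div\,\xi$, so
\[
\begin{split}
\liminf_{k\to\infty}\int_\T|\nabla u_k|\geq\int_E\div\,\xi
&\geq\int_{U_n}\div\,\xi-\frac2{r_n}|E\Delta U_n|\\
&\geq L-\frac{2\pi r_n}9-\frac2{r_n}\Big(w+\frac{\pi r_n^2}{99}\Big)\geq L-r_n-\frac{2w}{r_n}.
\end{split}
\]
If $0<\sqrt w\leq1/10$, choose $n$ with $\sqrt w\leq r_n<10\sqrt w$. If $w=0$, let $n\to\infty$.
If $\sqrt w>1/10$, the claimed bound is negative.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $\displaystyle P\coloneqq\liminf_{k\to\infty}\int_V|\nabla u_k|$. Then $\min\{|V\cap E|,|V\setminus E|\}\leq(20P)^2$.
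\end{lemma}
\begin{proof}
It suffices to bound the minimum by $r_n^2$ for each $n\geq1$ with $P\leq r_n/2$. Indeed, if $0<P\leq1/20$, the
largest such $n$ has $r_n<20P$. If $P=0$, every $n$ is allowed, and if $P>1/20$ the claim is trivial.
Fix such an $n$ and write $s\coloneqq r_n$. After passing to a subsequence, $\int_V|\nabla u_k|\to P$ and $u_k\to\1_E$ a.e.
\smallskip

\noindent{\bf Lines.} Call a horizontal circle $\ell\subseteq\T$ \emph{good} if it misses $B_i$ for all $i>n$, if $u_k\to\1_E$
a.e.\ on $\ell$, and if
\[
\liminf_{k\to\infty}\int_{\ell\cap V}|\partial_1u_k|\,\d\mathcal H^1<1.
\]
Call it \emph{bad} otherwise. By Fubini's theorem, Fatou's lemma and Chebyshev's inequality, the heights of the bad
circles form a set of length at most
\[
\sum_{i>n}2r_i+P\leq\frac{2s}9+\frac s2<s.
\]
A segment of a good circle that misses $U_n$ lies in $V$, so the oscillations of the $u_k$ on it have lower limit less than $1$.
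Hence $\1_E$ is a.e.\ constant on that segment. Treat vertical circles in the same way. Let $Z$ be the set of points
whose horizontal and vertical circles are both bad. It is a product set, so $|Z|<s^2$.
We shall show that $\1_E$ is a.e.\ constant on $V\setminus Z$, which proves the lemma.
\smallskip

\noindent{\bf Squares.} Call a closed axis-parallel square $Q=I\times J$ of side $s$ \emph{admissible} if it misses
$\overline{U_n}$. The coordinates of the good circles form subsets $I'\subseteq I$ and $J'\subseteq J$ of positive length.
Up to null sets, $\1_E$ depends only on the first variable on $I'\times J$, and only on the second variable on $I\times J'$.
Comparing the two on $I'\times J'$, we find that $\1_E$ is a.e.\ equal to a constant $\lambda(Q)$ on
$(I'\times J)\cup(I\times J')=Q\setminus Z$.

Two admissible squares with sufficiently close centres overlap in area greater than $|Z|$, so they have the same constant.
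The centres of the admissible squares form the complement of the sets
\[
\overline{B_i}+[-s/2,s/2]^2,\qquad i\leq n.
\]
These are compact convex sets, contained in the discs $B(x_i,2r_i)$ and pairwise disjoint by \eqref{eq:sep}.
A path can be diverted around each of them, so their complement is connected. Thus $\lambda(Q)$ does not depend on $Q$.

Finally, every $y\notin\overline{U_n}$ belongs to an admissible square. If $\dist(y,U_n)>2s$, any square of side $s$
containing $y$ will do. Otherwise $\dist(y,B_i)\leq2s$ for some $i\leq n$. Take the square with vertex $y$ that extends away
from $x_i$ in both coordinates. It misses $\overline{B_i}$, and by \eqref{eq:sep} it misses the other closed discs of $\overline{U_n}$.
After a small translation it is still admissible and has $y$ in its interior. So countably many admissible squares cover
$\T\setminus\overline{U_n}$, which contains almost all of $V$.
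\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The density of $\mm$ lies between two positive constants. So Ahlfors regularity and the Poincar\'e inequality are inherited from
the flat torus, and $W^{1,2}(\T,\sfd,\mm)$ is the usual Sobolev space with the Hilbert norm $(\int f^2+|\nabla f|^2\,\d\mm)^{1/2}$.

By Rademacher's theorem, $\lip(u)=|\nabla u|$ a.e.\ for Lipschitz $u$. The functions $\min\{1,k\,\dist(\cdot,\T\setminus U_k)\}$
converge to $\1_U$ in $L^1$. Their gradients vanish a.e.\ on $V$ and have $L^1$ norm at most $L$. Hence $\Per(U)\leq cL$.

Now let $E$ have finite perimeter and $\mm(E)=\mm(U)$. Put $v\coloneqq\mm(E\setminus U)=|V\cap E|$. The volume constraint
says that $c|U\setminus E|=v$. Therefore $|E\Delta U|=v(1+1/c)$ and $v\leq c|U|<|V|/2$, so the minimum in
Lemma \ref{lem:slice} equals $v$. For an optimal sequence $(u_k)$ for $E$ in $\T$, the two lemmas give
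\[
\begin{split}
\Per(E)&=\lim_{k\to\infty}\bigg(c\int_\T|\nabla u_k|+(1-c)\int_V|\nabla u_k|\bigg)\\
&\geq cL-12\sqrt{c(1+c)}\,\sqrt v+\frac{1-c}{20}\sqrt v\ \geq\ \Per(U)+\frac{\sqrt v}{30}.
\end{split}
\]
This is \eqref{eq:stab}. Passing to complements, we see that $V$ is the unique isoperimetric set of volume $\mm(V)>0$.
Since $U$ is open and dense, every non-empty open set meets $U$ in positive measure. So no such set is contained in a representative of $V$.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}
Fix $x\in\X$ and abbreviate $B_r\coloneqq B(x,r)$. Given $0<a<r$, a \emph{kernel on $(a,r)$} is a function $\psi\geq0$ in
$C_c((a,r))$ with integral $1$. We associate with it the cut-off $\varphi(s)\coloneqq\int_s^\infty\psi(t)\,\d t$, which takes
values in $[0,1]$, equals $1$ for $s\leq a$ and vanishes for $s\geq r$.

\begin{lemma}\label{lem:key}
Suppose that $\Delta\sfd_x^2\leq C\mm$ on $B_R$. Let $0<a<r<R$ and let $\psi$ be a kernel on $(a,r)$.
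Then every non-negative $u\in\LIP_{loc}(B_r)$ satisfies
\begin{equation}\label{eq:key}
\int_{B_r}u\,\psi(\sfd_x)\,\d\mm\leq\int_{B_r}\varphi(\sfd_x)\,\lip(u)\,\d\mm+\frac C{2a}\int_{B_r}u\,\d\mm.
\end{equation}
\end{lemma}
\begin{proof}
The $C^1$ function $h(s)\coloneqq\int_s^\infty\frac{\psi(t)}{2t}\,\d t$ satisfies
\[
2s\,h'(s)=-\psi(s),\qquad2s\,h(s)\leq\varphi(s),\qquad0\leq h\leq\frac1{2a}.
\]
The function $f\coloneqq u\,h(\sfd_x)$, extended by zero, is Lipschitz with compact support in $B_r$. Fix $y\in B_r$
with $s\coloneqq\sfd_x(y)>0$. As $z\to y$, the increment of $\sfd_x^2+\varepsilon f$ from $y$ to $z$ is
\[
\big(2s+\varepsilon u(y)h'(s)\big)\big(\sfd_x(z)-s\big)+\varepsilon h(s)\big(u(z)-u(y)\big)+o(\sfd(y,z)).
\]
For small $\varepsilon>0$ the first coefficient is positive, so
\[
\lip(\sfd_x^2+\varepsilon f)(y)\leq2s+\varepsilon\big(u(y)h'(s)+h(s)\,\lip(u)(y)\big).
\]
Square this, subtract $\lip(\sfd_x^2)^2(y)=4s^2$, divide by $2\varepsilon$ and let $\varepsilon\searrow0$. We obtain
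\[
{\rm D}^+f(\nabla\sfd_x^2)\leq-u\,\psi(\sfd_x)+\varphi(\sfd_x)\,\lip(u)
\]
at $y$. This also holds at $x$, where both ${\rm D}^+f(\nabla\sfd_x^2)$ and $\psi(\sfd_x)$ vanish.
Outside $B_r$ we have ${\rm D}^+f(\nabla\sfd_x^2)=0$. Integrate, and use Definition \ref{def:Lap} with $f\leq u/(2a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $r\in(0,R)$ and an optimal sequence $(u_k)$ for $E$ in $\Omega$. Take $a_k\nearrow r$ and kernels $\psi_k$ on $(a_k,r)$,
with cut-offs $\varphi_k$. The functions $v_k\coloneqq u_k\,(1-\varphi_k(\sfd_x))$ converge to $\1_{E\setminus B_r}$ in
$L^1_{loc}(\mm|_\Omega)$. By the Leibniz rule for slopes and \eqref{eq:key},
\[
\begin{split}
\int_\Omega\lip(v_k)\,\d\mm&\leq\int_\Omega(1-\varphi_k(\sfd_x))\,\lip(u_k)\,\d\mm+\int_{B_r}u_k\,\psi_k(\sfd_x)\,\d\mm\\
&\leq\int_\Omega\lip(u_k)\,\d\mm+\frac C{2a_k}\int_{B_r}u_k\,\d\mm.
\end{split}
\]
Letting $k\to\infty$ proves \eqref{eq:def2}.

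For \eqref{eq:def1}, fix a kernel $\psi$ on $(a,r)$ and insert in \eqref{eq:key} an optimal sequence for $E$ in $B_r$.
Using $\varphi\leq1$ and \eqref{eq:coarea}, we get
\[
\int_a^r\psi(t)\,\Per(B_t;E)\,\d t\leq\int_E\psi(\sfd_x)\,\d\mm\leq\Per(E;B_r)+\frac C{2a}\mm(E\cap B_r).
\]
Since $\psi$ is arbitrary, $\Per(B_t;E)$ is at most the right-hand side for a.e.\ $t\in(a,r)$.
Averaging over $(a,r)$ and letting $a\nearrow r$ gives \eqref{eq:def1} at every Lebesgue point $r$ of $t\mapsto\Per(B_t;E)$.
\end{proof}

It remains to verify the Laplacian bound under the measure contraction property.

\begin{proposition}\label{prop:MCP}
In an ${\sf MCP}(K,N)$ space, $\Delta\sfd_x^2\leq2M\mm$ on $B(x,R)$ for all $x\in\X$ and $R>0$, where
$M\coloneqq N+R\sqrt{(N-1)K^-}$.
\end{proposition}
\begin{proof}
Let $f\geq0$ be Lipschitz and let $\boldsymbol\pi$ be as in \eqref{eq:MCP}. The logarithmic derivative of
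$s\mapsto\sinh(s)/s$ is at most $1$. Hence, for $\ell\leq R$,
\[
\sigma_t(\ell)\geq\theta(t)\coloneqq t^Ne^{-(1-t)(N-1)\kappa R},\qquad\text{where }\theta(1)=1\text{ and }\theta'(1)=M.
\]
Almost all the geodesics stay in $B_R$, so \eqref{eq:MCP} gives
\[
\theta(t)\int f(\gamma_t)\,\d\boldsymbol\pi\leq\int_{B_R}f\,\d\mm=\int f(\gamma_1)\,\d\boldsymbol\pi.
\]
Put $q(\gamma)\coloneqq\limsup_{t\nearrow1}\frac{f(\gamma_1)-f(\gamma_t)}{1-t}$. These quotients are uniformly bounded,
so the reverse Fatou lemma yields
\begin{equation}\label{eq:q}
\int q\,\d\boldsymbol\pi\geq\lim_{t\nearrow1}\frac{1-1/\theta(t)}{1-t}\int_{B_R}f\,\d\mm=-M\int_{B_R}f\,\d\mm.
\end{equation}
If $s\coloneqq\sfd_x(\gamma_1)>0$, the difference quotients along $\gamma$ show that
$\lip(\sfd_x^2+\varepsilon f)(\gamma_1)\geq2s+\varepsilon q(\gamma)/s$. Since $\lip(\sfd_x^2)(\gamma_1)=2s$, it follows that
\[
{\rm D}^+f(\nabla\sfd_x^2)(\gamma_1)\geq2q(\gamma).
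\]
If $s=0$, both sides are zero. Integrate with respect to $\boldsymbol\pi$ and apply \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Proposition \ref{prop:MCP} and Theorem \ref{thm:2} give \eqref{eq:def1} and \eqref{eq:def2} with $C=2M$.
Now let $E$ have locally finite perimeter and let $z\in\X$. Applying \eqref{eq:def2} to $E$ and to $\X\setminus E$,
with $R=1$, $\Omega=B(z,2)$ and $x\in B(z,1)$, we obtain the deformation property.
If the space is essentially non-branching, then it is a length PI space, and Theorem \ref{thm:APPV} applies.
\end{proof}

\end{document}
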